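# The top Khovanov homology of cable links and torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the top integral Khovanov homology group of the $(p,pN)$-cable of any knot, for every $p$ and all $N$ beyond an explicit bound. For odd $p$ it is a direct sum of copies of the top group of the companion. We then treat $(p,q)$-cables with $p\nmid q$, including cable knots. For even $p$ the maximal homological degree is $pq/2$, and the top group over $\mathbb F_2$ has dimension $2^{\gcd(p,q)}$. For odd $p$ we prove a new upper bound and show that it is attained over $\mathbb F_2$, except possibly when the remainder of $q$ modulo $p$ is odd and less than $p/2$. For torus links the results hold for all $q\ge p$.

## 1. Introduction

Let $R$ be $\mathbb Z$ or a field, and let $h_R(L)$ be the largest $i$ with $\mathrm{Kh}^i(L;R)\ne0$. Let $K_{p,q}$ be the coherently oriented $(p,q)$-cable of a knot $K$, and let $T_{p,q}$ be the positive torus link. Throughout, $K$ has a diagram with $c$ positive crossings, and
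$$p\ge2,\qquad k=\lfloor p/2\rfloor,\qquad q=pN+r,\quad 0\le r<p .$$

### Previous results

* Stošić [St] proved $h(T_{p,q})\le pq/2$. For $p$ even and $r=0$ he proved equality and computed the top group. The rational homology of $T_{3,q}$ is known [St, Tu].
* Tagami [Ta1] treated $r=0$ over $\mathbb Q$. For even $p$ he proved $h_{\mathbb Q}(K_{p,pN})=p^2N/2$ when $N\ge2c$, and found the top dimension when $N>2c$. For odd $p$ he settled the unknot, but for general $K$ and $N\ge 2c$ he obtained only
$$2k(k+1)N\le h_{\mathbb Q}(K_{p,pN})\le 2k(k+1)N+c. \tag{1}$$
The later paper [Ta2] has the same upper bound.
* For even $p$, Rozansky [Ro] and Willis [Wi] showed that the top degrees stabilize, as $N\to\infty$, to an invariant of a link in $S^1\times S^2$.
* Ren [Re] determined the filtered Lee homology of all torus links and proved $h(T_{p,p+1})\le\lfloor p^2/2\rfloor+\lfloor p/2\rfloor$.
* Ren and Willis [RW] compared the rational Khovanov and Lee homologies of cables with $r=0$ in order to compute skein lasagna modules. Their theorem for knot traces covers arbitrary knots in the even case and, after mirroring, knots with $c=0$ in the odd case.

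The general lower bounds above come from Lee homology [Lee]. It reaches degree $pq/2$ only when $\gcd(p,q)$ is even, and for knots it lies in degree $0$. It also cannot detect a companion's homology in positive degrees.

### The new result

Define $u$, $h$, $W$ and a hypothesis $(*)$ as follows.

| | $u$ | $h$ | $W$ | hypothesis $(*)$ |
|---|---|---|---|---|
| $p$ even | $pq/2$ | $0$ | $R$ | $N\ge 2c+1$ |
| $p$ odd | $\lfloor (pq-N)/2\rfloor$ | $h_R(K)$ | $\mathrm{Kh}^{h}(K;R)$ | $4N\ge 9c-h+2$ |

For the unknot with $c=0$, hypothesis $(*)$ says only that $q\ge p$. Braces denote a shift of quantum degree.

**Theorem.** *Assume $(*)$.*

**(a)** *$h_R(K_{p,q})\le u+h$.*

**(b)** *If $r=0$, equality holds, and*
$$\mathrm{Kh}^{u+h}(K_{p,q};R)\cong\bigoplus_{j=0}^k W\{3u-2j\}^{\oplus m_j},\qquad m_j=\binom p{k-j}-\binom p{k-j-1}.$$

**(c)** *Let $R=\mathbb F_2$, $p$ even, $r>0$ and $d=\gcd(p,q)$. Then equality holds in (a), and $\mathrm{Kh}^{pq/2}(K_{p,q};\mathbb F_2)$ has dimension $2^d$. Its graded dimension is*
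$$x^{3pq/2}\sum_{l=0}^d\binom dl x^{-|d-2l|}\qquad\text{if $d$ is even},$$
$$x^{3pq/2+1-g}\,(x+x^{-1})\sum_{0\le l<d/2}\binom dl x^{-(d-2l)}\qquad\text{if $d$ is odd}.$$
*Here $g$ is the least nonorientable genus of a surface in the solid torus bounded by the $(p/d,q/d)$-curve, that is, the Bredon–Wood number [BW].*

**(d)** *Let $R=\mathbb F_2$ and $p$ odd. If $r$ is even or $r>p/2$, then equality holds in (a).*

Since $h_{\mathbb F_2}\le h_{\mathbb Z}$, we obtain the following.

**Corollary.** *For $2\le p\le q$,*
$$h_{\mathbb Z}(T_{p,q})=\begin{cases}pq/2&\text{if $p$ is even},\\ \left\lfloor \tfrac12\big(pq-\lfloor q/p\rfloor\big)\right\rfloor&\text{if $p$ is odd, and $r$ is even or $r>p/2$}.\end{cases}$$

To my knowledge, the following are new: the general bound (a) for odd $p$, part (b) for odd $p$ and arbitrary $K$, and parts (c) and (d). Part (b) replaces the interval (1) by the exact value $2k(k+1)N+h_R(K)$. For even $p$, part (b) is the integral, graded form of Tagami's theorem.

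Three remarks illustrate (c).

* For a torus knot with $p$ even, $g$ is the crosscap number [Te]. So when $p<q$ the top Khovanov group determines the crosscap number.
* For $T_{6,7}$ we have $g=3$, giving classes in bidegrees $(21,59)$ and $(21,61)$. This agrees with the table in [Re].
* For even $p$, the Theorem fails if $(*)$ is weakened to $N\ge2c$. The $(2,12)$-cable of the positive trefoil is $T_{4,6}$, whose top group has dimension $4$ over $\mathbb F_2$, while (b) would give $2$.

We do not determine the maximal degree when $p$ and $r$ are both odd and $r<p/2$. Nor do we determine it over $\mathbb Q$ for general $r>0$.

Section 3 proves a degree estimate for torus patterns. Sections 4 and 5 use it to separate the companion from the pattern. Section 6 computes the pattern's contribution as a skein module of surfaces, and Section 7 proves (d).

## 2. Conventions

We use Bar-Natan's dotted cobordism categories over $R$ [BN1, BN2]. A sphere equals $0$, a dotted sphere equals $1$, two dots on a component give $0$, and neck cutting holds. Identities, saddles and dots have quantum degrees $0,-1,-2$. Circles are removed by delooping.

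We place the $0$-smoothing of a crossing in bidegree $(-\frac12,-\frac12)$ and the $1$-smoothing in bidegree $(\frac12,\frac12)$. The resulting complex is an invariant of framed unoriented tangles, and we denote a tangle and its complex by the same letter. For an oriented link diagram of writhe $w$,
$$\mathrm{Kh}^{i,j}=H^{i-w/2,\;j-3w/2}. \tag{2}$$
The product $YZ$ means $Y$ stacked on top of $Z$. For a complex $Y$ of $(n,n)$-tangles, $\langle Y\rangle$ is the complex of $R$-modules given by its planar closure. Thus $\langle YZ\rangle\cong\langle ZY\rangle$.

Let $e\in\{0,1\}$ be the parity of $n$. A *matching* is a crossingless tangle without circles, with $e$ lower and $n$ upper endpoints. Write $\bar a$ for the reflection of a matching $a$, and $H(a,b)=\mathrm{Hom}(a,b)$. Put $\Lambda=R$ if $e=0$. If $e=1$, put $\Lambda=R[X]/(X^2)$, acting by a dot at the lower endpoint.

We use the following standard facts.

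* **(F1)** $H(a,b)$ has an $R$-basis consisting of discs, each with at most one dot, bounding the circles of $a\cup b$. In particular it is free over $\Lambda$. Morphisms between matchings are generated by dots and by saddles between matchings [Kh1, Kh2].
* **(F2)** $\mathrm{Hom}(a\bar b,a'\bar b')=\mathrm{Hom}(a,a')\otimes_\Lambda\mathrm{Hom}(\bar b,\bar b')$. Up to quantum shifts, there are natural isomorphisms $\mathrm{Hom}(a\bar b,Y)\cong\mathrm{Hom}(a,Yb)\cong\langle Yb\bar a\rangle$.
* **(F3)** Tangle cobordisms that are isotopic rel boundary induce homotopic maps up to sign [BN1].
* **(F4)** Up to homotopy, moving a dot along a strand past a crossing changes its sign (see [BS]).

## 3. A degree estimate in the solid torus

Let $V=S^1\times D^2$. A *degree function* assigns to each isotopy class of framed unoriented links $L\subset V$ a value $\varphi(L)\in\frac12\mathbb Z\cup\{-\infty\}$, subject to two rules.

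* Adding a split $0$-framed unknot preserves $\varphi$. Adding a positive kink lowers it by $\frac12$.
* If $L_0,L_1$ are the smoothings of a crossing of $L$ inside a ball, then
$$\varphi(L)\le\max\{\varphi(L_0)-\tfrac12,\ \varphi(L_1)+\tfrac12\},\qquad \varphi(L_1)\le\max\{\varphi(L_0),\ \varphi(L)-\tfrac12\}. \tag{3}$$

These are the inequalities that the skein exact sequence gives for the top nonzero degree.

Let $\Gamma(a,b)$ be the multicurve on a concentric torus with $a$ longitudinal and $b$ meridional windings, framed by the torus. Write $\varphi(a,b)=\varphi(\Gamma(a,b))$ and $\varphi_t=\varphi(t,0)$. For $a\ge1$, the link $\Gamma(a,b)$ is the closure of $\rho^b$, where $\rho$ is the braid $\sigma_1\cdots\sigma_{a-1}$ with one positive kink on its travelling strand. So $\rho$ has $a$ crossings.

In this section $p\ge1$, and maxima over $t$ range over $0\le t\le p$ with $t\equiv p\pmod 2$. Put $\varepsilon_0=\varepsilon_1=0$ and $\varepsilon_t=t/2$ for $t\ge2$.

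**Proposition 1.** *Let $\varphi$ be a degree function and $M\ge0$. Then*
$$\varphi(p,pM)\le\max_t\Big(\varphi_t-\frac{Mt^2}2\Big),$$
*and for $r>0$,*
$$\varphi(p,pM+r)\le\max_t\Big(\varphi_t-\frac{Mt^2}2-\varepsilon_t\Big).$$

*Proof.* As in [St], we remove one row of crossings at a time. We do this on the torus, so that only torus multicurves occur.

*Step 1: a recursion.* Let $q\ge1$. Insert the braid diagram $(\sigma_1\cdots\sigma_{p-1})^{-1}$ in a rectangle on the torus crossing all $p$ strands of $\Gamma(p,q)$. The resulting link $L$ is $\Gamma(p,q-1)$ with one extra positive kink.

For $S\subset\{1,\dots,p-1\}$, let $L_S$ be obtained by $0$-smoothing the crossings in $S$ and $1$-smoothing the rest. The crossings are negative, so $L_\emptyset=\Gamma(p,q)$.

Let $L^j$ have its first $j$ crossings $1$-smoothed. Let $J^j$ have its first $j-1$ crossings $1$-smoothed and its $j$-th crossing $0$-smoothed. By (3),
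$$\varphi(L^j)\le\max\{\varphi(L^{j-1})-\tfrac12,\ \varphi(J^j)\},$$
$$\varphi(J^j)\le\max_{\min S=j}\Big(\varphi(L_S)+\frac{p-1-j}2-|S|+1\Big).$$
Combining these for $j=1,\dots,p-1$ gives
$$\varphi(p,q)\le\max\Big\{\varphi(p,q-1)-\frac p2,\ \max_{S\ne\emptyset}\big(\varphi(L_S)-|S|+1\big)\Big\}. \tag{4}$$

Fix $S$ with $s=|S|\ge1$. Apart from trivial circles, $L_S$ is some $\Gamma(a,b)$ with $a\ge0$. We have
$$a\le p-2,\qquad (a,b)\equiv(p,q)\pmod 2,\qquad |pb-aq|\le2s. \tag{5}$$
The first holds because a meridian passing between a cap and its cup meets $L_S$ in $p-2$ points. The second holds because smoothing preserves the mod $2$ homology class. For the third, the cores of the annuli complementary to $\Gamma(p,q)$ form a parallel copy of $\Gamma(p,q)$, and this copy meets $L_S$ in $2s$ points.

*Step 2: two inequalities.* We prove, by induction on $p$ and then $q$, that
$$\varphi(p,q)\le\max_t(\varphi_t-\varepsilon_t)\qquad(q\ge1), \tag{6}$$
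$$\varphi(p,q)\le\max_t\Big(\varphi_t+\frac t2-\frac{t^2(q+1)}{2p}\Big)\qquad(q\ge0). \tag{7}$$

For $q=0$, take $t=p$ in (7). Now let $q\ge1$. The first term of (4) satisfies (7) by induction, since $t^2/(2p)\le p/2$. It satisfies (6) by induction if $q\ge2$, and directly if $q=1$. It remains to bound each term $\varphi(a,b)-s+1$.

If $a=0$, then $p$ is even and the term is at most $\varphi_0$. This suffices for both inequalities.

If $a\ge1$ and $b<0$, resolving the $a|b|$ crossings of $\rho^b$ gives $\varphi(a,b)\le\max_{t\le a}\varphi_t+a|b|/2$. By (5), $2s\ge p|b|+aq$ and $p-a\ge2$. So the term is at most $\max_{t\le a}\varphi_t-aq/2$. For $t\le a$, the number $aq/2$ is at least $\varepsilon_t$ and at least $t^2(q+1)/(2p)-t/2$. Both inequalities follow.

Finally let $a\ge1$ and $b\ge0$. If $b\ge1$, (6) follows by induction. If $b=0$, then $q$ is even, so $s\ge aq/2\ge a$. The term is then at most $\varphi_a-a+1\le\varphi_a-\varepsilon_a$, proving (6). For (7), note from (5) that
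$$\frac{b+1}a-\frac{q+1}p=\frac{pb-aq+p-a}{ap}\ge-\frac{2(s-1)}{ap}.$$
Since $t^2\le ap$ for $t\le a$, this gives
$$-\frac{t^2(b+1)}{2a}-s+1\le-\frac{t^2(q+1)}{2p},$$
and (7) follows by induction.

*Step 3: full twists.* We claim that
$$\varphi(p,p)\le\max_t(\varphi_t-t^2/2). \tag{8}$$
Apply (4) with $q=p$. Its first term is bounded as required by (7). For the other terms, (5) gives $b\equiv a\pmod 2$ and $p|b-a|\le2(p-1)$. Hence $b=a$, and induction on $p$ proves (8).

Composing $\varphi$ with a full twist of $V$ gives another degree function. The twist sends $\Gamma(a,b)$ to $\Gamma(a,b+a)$. Iterating (8) proves the first assertion of the proposition. For the second, apply (6) to the $M$-times twisted function and then use the first assertion. Both steps use that $t^2$ and $\varepsilon_t$ are nondecreasing in $t$. ∎

## 4. Projecting to the fewest through strands

For even $n$, the following construction is Rozansky's projector [Ro]. Projectors for other numbers of through strands were constructed by Cooper and Hogancamp [CH]. We prove the properties we need.

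Let $\mathcal J_n$ consist of the finite sums of shifts of the $(n,n)$-tangles $a\bar b$, where $a,b$ are matchings. By delooping, it contains every crossingless $(n,n)$-tangle that factors through $e$ points. Put
$$O=\bigoplus_{a,b}a\bar b,\qquad E=\mathrm{End}(O),\qquad \mathcal M(Y)=\mathrm{Hom}(O,Y).$$
The algebra $E$ has finite rank over $R$, and $\Lambda$ is central in it.

Choose a resolution of the right $E$-module $\mathcal M(1_n)$ by finitely generated graded free modules. By Yoneda's lemma it comes from a complex $P_n$ over $\mathcal J_n$ and a map $P_n\to1_n$. Let $Q_n$ be the cone of this map. Both $P_n$ and $Q_n$ lie in degrees $\le0$, and $\mathcal M(Q_n)$ is acyclic. It follows that
$$\langle Q_nY\rangle\text{ is acyclic for every bounded-above complex $Y$ over }\mathcal J_n. \tag{9}$$
For a single object $Y$ this is (F2). The general case follows because the double complex has only finitely many terms in each total degree.

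Cut open the given diagram of $K$, and let $D_n$ be its blackboard $n$-parallel.

**Lemma 2.** *Let $Z$ be $P$ or $Q$. For an $(n,n)$-tangle $T$, the top nonzero homological degree of $H^*\langle Z_nD_nT\rangle$ depends only on the framed closure of $T$ in $V$. It defines a degree function $\varphi^Z$.*

*Proof.* Tangles with isotopic closures are related by framed isotopies and cyclic moves $TT'\leftrightarrow T'T$. Suppose $TT'$ has $n$ strands and $T'T$ has $n'$. There are maps
$$\langle Q_nTT'\rangle\to\langle Q_nTQ_{n'}T'\rangle\leftarrow\langle TQ_{n'}T'\rangle,$$
$$\langle P_nTT'\rangle\leftarrow\langle P_nTP_{n'}T'\rangle\to\langle TP_{n'}T'\rangle .$$
The cone of each is a shift of $\langle Q_nTP_{n'}T'\rangle$ or $\langle P_nTQ_{n'}T'\rangle$, and these are acyclic by (9). Hence $\langle Z_nTT'\rangle$ and $\langle Z_{n'}T'T\rangle$ have isomorphic homology.

Replace $T$ by $D_nT$ and use the framed isotopy $T'D_n\simeq D_{n'}T'$. This proves invariance under cyclic moves. The rules for a degree function follow from delooping, (2), and the skein exact sequence. ∎

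From now on $P=P_p$, $Q=Q_p$, and $e$ is the parity of $p$. Let $C$ and $C_e$ be the $N$-framed $p$-parallel and $e$-parallel of the long knot $K$. The closure of $C\rho^r$ is $K_{p,q}$, with writhe $pq$. Put
$$B=\langle P\rho^r\rangle,\qquad \delta=\begin{cases}0&\text{if $pr$ is even},\\-\frac12&\text{if $pr$ is odd}.\end{cases}$$

**Lemma 3.** *Assume $\nu=N-2c\ge0$.*

1. *$B$ has no homology above degree $\delta$.*
2. *$\langle QC\rho^r\rangle$ has no homology above degree $-2\nu$ if $p$ is even, and none above degree $-9\nu/2$ if $p$ is odd.*
3. *If $p$ is odd and $r>0$, then $\langle Q\rho^r\rangle$ has no homology above degree $-3/2$.*

*Proof.* Let the diagram of $K$ have $\ell$ crossings. Its writhe is $2c-\ell$, so $C\simeq D_p\rho^{pM}$ with $M=\nu+\ell$. Counting crossings gives $\varphi^Z_t\le\ell t^2/2$. Also $\varphi^Q_0=\varphi^Q_1=-\infty$ by (9). Proposition 1 therefore bounds the top degree of $\langle QC\rho^r\rangle$ by $\max_{t\ge2}(-\nu t^2/2)$. This is statement 2.

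For statements 1 and 3, apply Proposition 1 with the trivial diagram and $M=0$. For statement 1, note also that the degrees of $B$ lie in $pr/2+\mathbb Z$. ∎

## 5. Separating the companion

Put $W^j=H^j\mathrm{Hom}(1_e,C_e)$. If $e=0$, this is $R$ for $j=0$ and zero otherwise. If $e=1$, then by (2)
$$W^j=\mathrm{Kh}^{j+N/2}(K;R)\{-1-3N/2\}. \tag{10}$$

**Lemma 4.** *As graded $E$-modules, $H^j\mathcal M(C)\cong\mathcal M(1_p)\otimes_\Lambda W^j$.*

*Proof.* Sliding a matching $b$ along the knot gives a homotopy equivalence $\Phi_b:Cb\to bC_e$. Hence
$$\mathrm{Hom}(a,Cb)\simeq\mathrm{Hom}(a,bC_e)=H(a,b)\otimes_\Lambda\mathrm{Hom}(1_e,C_e).$$
By (F1), the homology of this complex is $H(a,b)\otimes_\Lambda W^j$. This identification is natural in $a$. By (F2), it remains to make it natural in $b$. We do so over $\mathbb Z$; the equivalences and homotopies can then be tensored with $R$.

Call $f:b\to b'$ *good* if $\Phi_{b'}\circ(Cf)\simeq(fC_e)\circ\Phi_b$. Sums and composites of good morphisms are good. Performing a cobordism before or after the slide gives isotopic surfaces. So by (F3), every undotted cobordism is good up to sign.

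Dots are good. To see this, draw $C$ as the blackboard parallel of a diagram of writhe $N$. Each strand passes an even number of crossings. By (F4), a dot on $b$ moves to the top boundary with sign $+1$, and there it commutes with every morphism.

Fix a matching $b_0$, and let $v_b\in H(b_0,b)$ be the union of undotted discs. Choose the signs of the $\Phi_b$ so that every $v_b$ is good.

Let $s:b\to b'$ be a saddle. Then $sv_b$ is either $v_{b'}$, or $v_{b'}$ times a sum of dots on two different discs. In either case $sv_b$ is good, and it is nonzero in $H(b_0,b')\otimes_\Lambda\mathbb Q$, where $X$ acts on $\mathbb Q$ by zero.

If $s$ were good only with the sign $-1$, then $2(sv_b)C_e$ would be null-homotopic. Apply $\mathrm{Hom}(b_0,-)\otimes_\Lambda\mathbb Q$. The induced map on homology is composition with $2sv_b$, tensored with the identity of $H^*(\mathrm{Hom}(1_e,C_e)\otimes_\Lambda\mathbb Q)$. That group is $\mathbb Q$ if $e=0$, and is the reduced rational Khovanov homology of $K$ if $e=1$. It is nonzero, so the induced map is nonzero, a contradiction.

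Thus saddles are good. By (F1), all morphisms are good. ∎

Put $\Theta=H^\delta(B)$. This is a finitely generated $\Lambda$-module depending only on $p$, $r$ and $R$. Let $m$ be the largest $j$ with $W^j\neq0$. Thus $m=0$ for even $p$, and $m=h-N/2$ for odd $p$. In both cases
$$u+h=pq/2+\delta+m.$$

**Proposition 5.** *Under $(*)$, the group $\mathrm{Kh}^i(K_{p,q};R)$ vanishes for $i>u+h$, and*
$$\mathrm{Kh}^{u+h}(K_{p,q};R)\cong(\Theta\otimes_\Lambda W^m)\{3pq/2\}.$$

*Proof.* Let $G=\langle O\rho^r\rangle$, a bounded complex of left $E$-modules. For any bounded-above complex $Y$ over $\mathcal J_p$, the complex $\mathcal M(Y)$ consists of projective modules, and $\langle Y\rho^r\rangle=\mathcal M(Y)\otimes_EG$. By (9) and (F2), the map $\mathcal M(PC)\to\mathcal M(C)$ is a quasi-isomorphism. Therefore
$$\langle PC\rho^r\rangle\simeq\mathcal M(C)\otimes^L_EG,\qquad B\simeq\mathcal M(1_p)\otimes_E^LG .$$

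Filter $\mathcal M(C)$ by its truncations. By Lemma 4, and because $\mathcal M(1_p)$ is free over $\Lambda$, the $j$-th layer contributes $B\otimes^L_\Lambda W^j$ with degrees raised by $j$. By Lemma 3(1), this contribution has no homology above degree $\delta+j$. Its homology in that degree is $\Theta\otimes_\Lambda W^j$. So $\langle PC\rho^r\rangle$ has no homology above degree $\delta+m$, and has homology $\Theta\otimes_\Lambda W^m$ in that degree.

The cone of $\langle PC\rho^r\rangle\to\langle C\rho^r\rangle$ is $\langle QC\rho^r\rangle$. By Lemma 3(2) and $(*)$, it has no homology in degrees $\ge\delta+m-1$. Indeed, for even $p$ we have $-2\nu\le-2$, and for odd $p$ we have
$$-9\nu/2=9c-4N-N/2\le m-2.$$
The long exact sequence and (2) finish the proof. ∎

This proves part (a) of the Theorem.

## 6. The top group as a skein module

In this section we are in one of two cases:

* **Case I:** $r=0$, with $p$ and $R$ arbitrary.
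* **Case II:** $r>0$, $p$ is even, and $R=\mathbb F_2$.

### 6.1. Identifying $\Theta$

Let $a^+$ be the matching $a$ rotated by $r$ positions, and use the same notation for rotated morphisms. In Case I the rotation is the identity.

In Case II, a framed isotopy gives $\rho^ra\simeq a^+$. Under these equivalences, stacking with $\rho^r$ induces a degree-preserving linear functor $\theta:H(a,b)\to H(a^+,b^+)$. We claim that $\theta$ is rotation. It agrees with rotation on dots, by (F4). If $s$ is a saddle and $s^*$ its reverse, then $s^*s$ is a sum of dots on two different arcs. So $\theta(s^*s)\neq0$, and hence $\theta(s)\ne0$. The only nonzero element of degree $-1$ in $H(a^+,b^+)$ is $s^+$. The claim now follows from (F1).

In both cases, $G$ therefore has homology only in degree $0$, and $\Theta=\mathcal M(1_p)\otimes_EH^0(G)$. The $(a,b)$-components of the two factors are $H(a,b)\{-k\}$ and $H(b,a^+)\{k+e\}$. By (F2), $\Theta=\mathrm{Tr}\{e\}$, where
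$$\mathrm{Tr}=\Big(\bigoplus_aH(a,a^+)\Big)\Big/\big\langle f'f-f^+f' : f\in H(a,b),\ f'\in H(b,a^+)\big\rangle .$$

Regard $V$ as the mapping torus of the rotation of the disc. The endpoints sweep out a multicurve $\Gamma\subset\partial V$. In Case I it consists of $p+e$ longitudes. In Case II it is $\Gamma(p,r)$.

Let $\mathrm{Sk}$ be the Bar-Natan skein module of $(V,\Gamma)$; compare [AF, Rus]. It is spanned by dotted surfaces in $V$ with boundary $\Gamma$, orientable or not, modulo isotopy and the relations of Section 2. It is graded by $\chi-2\cdot\#\text{dots}$.

Closing up cobordisms gives a graded isomorphism
$$\mathrm{Tr}\cong\mathrm{Sk}.$$
Its inverse cuts a surface along a transverse meridian disc and deloops. Changing the disc changes the result by a trace relation. Every isotopy decomposes into isotopies supported away from some meridian disc, and every skein relation can be moved off such a disc. So the inverse is well defined.

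### 6.2. A spanning set

Let $d$ be the number of components of $\Gamma$, and let $p'$ be their common winding number. In Case I, $p'=1$. In Case II, $d=\gcd(p,q)$ and $p'=p/d\ge2$.

Consider a connected surface in $V$ whose boundary is contained in $\Gamma$. If it has an even number of boundary curves, it is null-homologous mod $2$. It then separates $V$ and is two-sided. If it has an odd number, its boundary cannot be integrally null-homologous in $V$, so it is one-sided.

Two one-sided surfaces cannot be disjoint. Each is dual to the generator of $H^1(V;\mathbb F_2)$, and each contains a loop of odd winding number. Thus a surface bounded by $\Gamma$ has exactly one one-sided component if $d$ is odd, and none if $d$ is even.

We use the classification of incompressible surfaces in a solid torus [Rub, Fr]:

> A connected surface with no compressing disc, whose boundary consists of essential non-meridional curves, is either a boundary-parallel annulus or a one-sided surface with a single boundary curve. In the second case it is determined up to isotopy by that curve.

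The isotopy can be taken to preserve the boundary, because translations of $\partial V$ extend over $V$. When $d$ is odd, call the one-sided surface $F$. Compression does not increase genus, so $F$ has genus $g$ and $\chi(F)=1-g$. Neck cutting shows that $\mathrm{Sk}$ is spanned by dotted incompressible surfaces without closed components.

View $\Gamma$ as $d$ regular fibres of a Seifert fibration of $V$ over a disc, giving $d$ marked points on the boundary of the disc. In Case II let $o$ be the cone point. In Case I let $o$ be a boundary point just before the first marked point; if $e=1$, take the first marked point to be the lower endpoint.

The spanning surfaces are described by *diagrams*. A diagram consists of disjoint arcs that pair up marked points and avoid $o$. These represent vertical annuli. If $d$ is odd, there is also a *ray* from the remaining marked point to $o$. It represents a vertical annulus capped by a copy of $F$ near the singular fibre. The one-sided component must lie in the region containing that fibre, since the other regions contain only loops of even winding number.

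An arc *covers* whatever it separates from $o$. Its *depth* is the number of arcs covering it.

Suppose a band surgery changes two curves $\alpha,\beta$ of a diagram into $\alpha',\beta'$; one of the curves may be the ray. Tubing $\alpha$ to $\beta$ gives the same surface as tubing $\alpha'$ to $\beta'$. Cutting this surface in the two ways, with no dot or with one, gives Russell's relations [Rus]:
$$\alpha^\bullet\beta+\alpha\beta^\bullet=\alpha'^\bullet\beta'+\alpha'\beta'^\bullet,\qquad \alpha^\bullet\beta^\bullet=\alpha'^\bullet\beta'^\bullet . \tag{11}$$

Apply (11) to a dotted arc $\alpha$ and the arc $\beta$ immediately covering it. Each resulting diagram either has smaller total depth, or is the same diagram with the dot moved outward. By induction, $\mathrm{Sk}$ is spanned by the *standard* diagrams, those in which every dotted arc has depth $0$.

The undotted arcs of a standard diagram form a *link state*: a system of disjoint arcs covering no unused marked point. A link state is determined by the left endpoints of its arcs, by bracket matching. For $l\le d/2$, the number of link states with $l$ arcs is
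$$\binom dl-\binom d{l-1}\quad\text{in Case I},\qquad\qquad \binom dl\quad\text{in Case II}. \tag{12}$$
The first is the ballot number. The second holds because cyclic bracket matching allows any $l$-subset of left endpoints.

### 6.3. Proof of (b)

In Case I, a standard diagram is determined by its link state. These diagrams form a basis; this is known [Rus, RT], and we recall the reason.

Apply Khovanov's TQFT to the abstract surface, obtaining an element of $(R[X]/X^2)^{\otimes d}$. In the $i$-th factor, write $y_i$ for $1$ and $1$ for $X$. A standard diagram maps to $\prod(y_i+y_j)$, the product being over its undotted arcs $(i,j)$. The leading monomial records the left endpoints and has coefficient $1$. So these polynomials are linearly independent.

If $e=0$, then (12) shows that $\mathrm{Sk}$ is free with $m_j$ generators in degree $-2j$.

If $e=1$, the arc at the first marked point has depth $0$, and $X$ acts by dotting it. So the basis splits into pairs $\{v,Xv\}$. The diagrams $Xv$ correspond to link states on the other $p$ points. A link state with $k-j$ arcs gives a generator $v$ of degree $-2j$.

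In both cases, therefore,
$$\mathrm{Sk}\cong\bigoplus_{j=0}^k\Lambda\{-2j\}^{\oplus m_j}.$$
Proposition 5, together with $\Theta=\mathrm{Sk}\{e\}$ and (10), now gives (b). ∎

### 6.4. Proof of (c)

We are in Case II. By Proposition 5, the top group is $\mathrm{Sk}\{3pq/2\}$.

*Generators.* Let $d$ be even. A link state with $l<d/2$ arcs has exactly two completions to a standard diagram, and both have degree $-(d-2l)$. A link state with $d/2$ arcs is already a diagram, of degree $0$.

Let $d$ be odd. A completion is determined by the unused point carrying the ray and by whether the ray is dotted. Surgery between the ray and a neighbouring dotted arc moves the ray two places among the unused points. The number of unused points is odd, so these moves reach every position.

By the second relation in (11), all completions with dotted ray are equal. By the first, all completions with undotted ray agree modulo diagrams with dotted ray. So for each link state with $l$ arcs it suffices to keep one completion of each kind. Their degrees are $1-g-(d-2l)\pm1$.

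By (12), the degrees of these generators are exactly those listed in (c). We prove that the generators are independent by constructing an evaluation map, in the spirit of [AF].

*Minimal surfaces.* The *Euler genus* of a surface is the sum over its components of $2-\chi-\#\{\text{boundary curves}\}$. Compression along a separating curve preserves it, and compression along a nonseparating curve lowers it by $2$.

By the classification, a surface bounded by $\Gamma$ has Euler genus at least $0$ if $d$ is even, and at least $g$ if $d$ is odd. Call the surface *minimal* if equality holds. A one-sided component alone has genus at least $g$. Hence all two-sided components of a minimal surface are planar.

*A parity for components.* Choose a prime $n$ dividing $p'$, and let $\kappa:H_1(V)\to\mathbb Z/n$ be reduction mod $n$. Choose a base point in $\partial V\setminus\Gamma$.

Let $A$ be a planar component. Then $\kappa$ vanishes on $H_1(A)$, which is generated by boundary curves. By Mayer–Vietoris, $\kappa$ is nonzero on at least one side of $A$. It cannot be nonzero on both sides, since the cyclic group $H_1(V)$ would then surject onto $(\mathbb Z/n)^2$.

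Set $\tau(A)=0$ if the base point lies on the side where $\kappa\ne0$, and $\tau(A)=1$ otherwise. A sphere has $\tau=0$. A vertical annulus has $\tau=1$ exactly when its arc covers the base point.

If $A$ compresses into $A_1\sqcup A_2$, then
$$\tau(A)=\tau(A_1)+\tau(A_2)\in\mathbb F_2. \tag{13}$$
Indeed, by Mayer–Vietoris some loop with $\kappa\ne0$ misses $A_1\cup A_2$. By general position it also misses the tube joining them. Each of the three values of $\tau$ is the mod $2$ intersection number with a path from the base point to this loop, and (13) follows.

For the one-sided component of a minimal surface, define $\tau$ to be the sum of the values of $\tau$ on the other components. Then (13) holds for every separating compression of a minimal surface, and the values on the remaining components are unchanged.

*The evaluation.* Work in $\mathbb F_2[y_0,y_1,\dots,y_d,z]$. For a component $A$ of a minimal surface $\Sigma$, put
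$$\lambda(A)=\tau(A)\,y_0+\sum_{i\in\partial A}y_i .$$
Let $\tau(\Sigma)\in\{0,1\}$ be the sum of all the $\tau(A)$ mod $2$. Define
$$\mathrm{ev}(\Sigma)=z^{\tau(\Sigma)}\prod_{A\text{ undotted}}\lambda(A)$$
if $\Sigma$ is minimal and no component has more than one dot. Otherwise put $\mathrm{ev}(\Sigma)=0$.

The sphere and dot relations are respected. For neck cutting along a nonseparating curve, the original surface is not minimal, and the two resulting terms are equal, so they cancel mod $2$. Cutting along a separating curve preserves the Euler genus, and the relation follows from $\lambda(A)=\lambda(A_1)+\lambda(A_2)$. So $\mathrm{ev}$ is well defined on $\mathrm{Sk}$.

*Independence.* For a link state $L$, let $f_L=\prod_{\alpha\in L}\lambda(\alpha)$. Let $U_l$ be the span of those $f_L$ for which $L$ has $l$ arcs.

Suppose $L$ has $l-1$ arcs, where $l\le d/2$. Consider the arcs joining cyclically consecutive unused points. Their values of $\lambda$ sum to $y_0$, since each unused point occurs twice and exactly one of the arcs covers the base point. Hence $y_0U_{l-1}\subset U_l$.

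It follows that $U_l$ contains $y_0^{\,l-j}f_L$ for every link state $L$ with $j\le l$ arcs, none of which covers the base point. These polynomials are independent, by the leading monomial argument of §6.3. Their number is
$$\sum_{j\le l}\Big(\binom dj-\binom d{j-1}\Big)=\binom dl .$$
By (12), the $f_L$ with $l$ arcs are therefore independent. They are homogeneous of degree $l$, so all the $f_L$ together are independent.

For even $d$, the two completions of $L$ evaluate to $f_L$ and $zf_L$. A link state with $d/2$ arcs evaluates to one of these. These values are independent.

For odd $d$, the two chosen completions evaluate to $f_L$ and $(y_i+\tau y_0)f_L$, for some $i\ge1$ and $\tau\in\mathbb F_2$. All the $f_L$ lie in the subring generated by $y_0$ and the sums $y_i+y_j$ with $i,j\ge1$. The element $y_1$ is transcendental over this subring. Comparing first the coefficients of $y_1$, and then the constant terms, proves independence.

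So the generators form a basis of $\mathrm{Sk}$, and (c) follows. ∎

## 7. Proof of (d)

Let $p$ be odd and $R=\mathbb F_2$. By (b) we may assume $r>0$. The ring $\Lambda$ is local, so a tensor product of nonzero finitely generated $\Lambda$-modules is nonzero. By Proposition 5, it suffices to prove $\Theta\ne0$.

By Lemma 3(3), $H^\delta\langle Q\rho^r\rangle=0$. Hence the map
$$\Theta=H^\delta\langle P\rho^r\rangle\longrightarrow H^\delta\langle\rho^r\rangle=\mathrm{Kh}^{\lfloor pr/2\rfloor}(T_{p,r};\mathbb F_2)$$
is surjective. We show that its target is nonzero, using $T_{p,r}=T_{r,p}$.

If $r$ is even, then $2\le r<p$ and $r\nmid p$. Part (c), applied to $T_{r,p}$, shows that the target is nonzero. This proves (d) for every even remainder.

If $r$ is odd and $r>p/2$, then $r\ge3$, and dividing $p$ by $r$ gives quotient $1$ and even remainder $p-r$. The case just proved, applied to $T_{r,p}$, gives $h_{\mathbb F_2}(T_{r,p})=(pr-1)/2$. So the target is again nonzero. ∎
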